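\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GA}{\mathfrak A}
\newcommand{\GB}{\mathfrak B}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\title{On the determinant of the Tate sequence of a CM-field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an abelian CM-extension $K/k$, Kurihara conjectured that the Tate
sequence has a basis in which its determinants are Stickelberger
elements. The minus part of this statement is a theorem of Dasgupta, Kakde
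and Silliman. We determine the obstruction to the whole statement, the prime
$2$ included, and show that it depends only on the maximal real subfield
$K^{+}$. It follows that the conjecture for $K/k$ is equivalent to
Chinburg's third conjecture for $K^{+}(\sqrt{-1})/k$, and that it holds over
every totally real field when $[K:k]=2,4,6,10$ or $14$. The general case
remains open.
\end{abstract}

\section{Introduction}

One would like to read off the Galois module structure of class groups and
units from $L$-functions. Let $k$ be a totally real field and $K$ a CM-field
which is finite and abelian over $k$. We write $G=\Gal(K/k)$, and denote
the complex conjugation by $c$ and its fixed field by $K^{+}$.

Kurihara made two conjectures in \cite{Ku}. The first describes the Fitting
ideal of the dual of the minus class group, and was proved by Dasgupta and
Kakde \cite{DK}. The second (\cite[Conjecture 3.4]{Ku}, recalled below as
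Conjecture \ref{C}) is stronger. It predicts that a projective
$\ZZ[G]$-module in the Tate sequence is free, and has a basis which computes
the Stickelberger elements of all the subfields at once. Kurihara deduced it
from the equivariant Tamagawa number conjecture (eTNC). Building on ideas of
Bullach, Burns, Daoud and Seo \cite{BBDS}, Dasgupta, Kakde and Silliman
\cite{DKS} proved its image over $\ZZ[G]/(1+c)$. They left open the
statement over $\ZZ[G]$, which is the subject of this paper.

In \S\ref{S3} we attach to each totally real abelian extension $F/k$ an
element $\kappa(F/k)$ of a ray class group modulo $2$ of $\ZZ[\Gal(F/k)]$.
Let $\Omega(K/k)\in\Pic(\ZZ[G])$ be the invariant of Chinburg \cite{Ch},
usually written $\Omega(K/k,3)$. For abelian extensions his third conjecture
says that it is zero. We prove the following.

\begin{Theorem}\label{Main}
Suppose $k\ne\QQ$. The following conditions are equivalent.
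\begin{enumerate}
\item[\rm(a)] Conjecture \ref{C} holds for $K/k$.
\item[\rm(b)] Conjecture \ref{C} holds for every abelian CM-extension $K'/k$
with $K'^{+}=K^{+}$.
\item[\rm(c)] $\kappa(K^{+}/k)=0$.
\item[\rm(d)] $\Omega(K^{+}(\sqrt{-1})/k)=0$.
\end{enumerate}
They are satisfied if $[K^{+}:k]\in\{1,2,3,5,7\}$.
\end{Theorem}

Note that (d) does not mention $L$-functions. In particular, if the freeness
assertion of Conjecture \ref{C} holds for all $K$, then so does the whole
conjecture. Nothing is lost by excluding $k=\QQ$, since eTNC is then known
by Burns and Greither \cite{BG} and Flach \cite{Fl}.

We should say plainly that this falls short of the main problem. We do not
prove Chinburg's conjecture in general, and we obtain no new case of Stark's
conjecture or of the vanishing of Iwasawa's $\mu$-invariant. The deep
arithmetic input is the theorem of \cite{DKS}. What we add is the patching
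of the plus and minus parts at $2$, by the classical method of Milnor
\cite[\S\S2--3]{Mi}, and the comparison of different CM-fields over the same
real field.

In \S\ref{S2} we restate the conjecture in terms of one invertible module.
The obstruction is constructed in \S\ref{S3} and is compared with Chinburg's
invariant in \S\ref{S4}. Throughout, $k\neq\QQ$.

\section{The Tate sequence and its determinant}\label{S2}

\subsection{An invertible module $D_K$}

For an intermediate field $F$ of $K/k$ put $G_F=\Gal(F/k)$, and let $S(F)$
consist of the infinite primes of $k$ and the primes which ramify in $F$.
We write $\mathcal F_v$ for the Frobenius of an unramified prime $v$.

Let $T$ be a finite set of primes of $k$, disjoint from $S(K)$, such that no
root of unity $\neq1$ of $K$ is congruent to $1$ at all the primes above
$T$. Let $S'\supset S(K)$ be a finite set, disjoint from $T$, such that the
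$T$-ray class group of $\OO_{K,S'}$ vanishes and the decomposition groups of
the primes in $S'$ generate $G$. We call such a pair $(T,S')$
\emph{admissible}, and put $n=\#S'$.

We recall the construction in \cite[\S2.1, \S3.2]{Ku}; see also
\cite[\S2]{DKS} and \cite[Appendices A, B]{DK}. The local and global
fundamental classes give an extension $V_w$ of the augmentation ideal of the
decomposition group $G_w$ by $K_w^{\times}$, and an extension $\mathfrak O$
of the augmentation ideal of $G$ by the id\`ele class group. There is a
surjection
\begin{equation}\label{V}
V^T_{S'}=\prod_{w\mid S'}V_w\times\prod_{w\mid T}U^1_{K_w}\times
\prod_{w\nmid S'\cup T}U_{K_w}\longrightarrow\mathfrak O .
\end{equation}
Let $A_K$ be its kernel, and put $\GA_K=A_K\oplus\ZZ[G]$ and
$\GB_K=\bigoplus_{v\in S'}\ZZ[G]$. The module $\GA_K$ is projective of
constant rank $n$, and $\GA_K\otimes_{\ZZ[G]}\ZZ[G_F]=\GA_F$. For
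$S(F)\subset S\subset S'$ there is a homomorphism
$$\psi_{F,S}:\GA_F\longrightarrow\GB_F$$
whose kernel is the group of $(S,T)$-units of $F$. On $A_F$ it is defined
prime by prime, and it sends $(0,1)$ to the basis vector of a fixed infinite
prime. If $v\in S'\setminus S$, its $v$-component is induced by the
isomorphisms $V_w/U_{F_w}\simeq\ZZ[G_{F,w}]$. Adding $v$ to $S$ multiplies
this component by $1-\mathcal F_v^{-1}$.

The Stickelberger element $\theta^T_{F,S}\in\ZZ[G_F]$ is characterized by
$\chi(\theta^T_{F,S})=L_{S,T}(0,\chi^{-1})$ for all characters $\chi$ of
$G_F$.

\begin{Conjecture}[Kurihara]\label{C}
The module $\GA_K$ has a $\ZZ[G]$-basis such that
$\det\psi_{F,S}=\theta^T_{F,S}$ for all $F$ and $S$ as above. The
determinant is taken in the induced basis of $\GA_F$ and the standard basis
of $\GB_F$.
\end{Conjecture}

Put $D_K=\bigwedge^n_{\ZZ[G]}\GA_K$. This is an invertible $\ZZ[G]$-module.
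Having ordered $S'$, we obtain from $\bigwedge^n\psi_{F,S(F)}$ a
$\ZZ[G]$-linear map
$$\delta_F:D_K\longrightarrow\ZZ[G_F].$$
We call $z\in D_K$ a \emph{Stickelberger vector} if
\begin{equation}\label{St}
\chi(\delta_F(z))=L_{S(F),T}(0,\chi^{-1})
\end{equation}
for all CM-fields $F$ between $k$ and $K$ and all odd characters $\chi$ of
$G_F$.

\begin{Lemma}\label{L1}
A Stickelberger vector is sent to $\theta^T_{F,S}$ by
$\bigwedge^n\psi_{F,S}$, for all $F$ and $S$. Conjecture \ref{C} holds if
and only if $D_K$ is generated by a Stickelberger vector.
\end{Lemma}

\begin{proof}
Adding a prime $v$ to $S$ multiplies both $\bigwedge^n\psi_{F,S}$ and
$\theta^T_{F,S}$ by $1-\mathcal F_v^{-1}$, so we may take $S=S(F)$. The
field $F$ is totally real or CM, and it remains to compare the two sides at
an even character $\chi$ of $G_F$. By Dirichlet's theorem $\chi$ occurs in
$\OO_F^{\times}\otimes\mathbb C$ at least $[k:\QQ]-1\geq1$ times. Hence the
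$\chi$-component of $\psi_{F,S}$ is not injective, and its determinant is
zero. The order of $L_{S,T}(s,\chi^{-1})$ at $s=0$ is also at least
$[k:\QQ]-1$. This proves the first assertion.

A basis as in Conjecture \ref{C} gives a Stickelberger generator by taking
its exterior product. Conversely, let $z$ be a Stickelberger generator. As
$\ZZ[G]$ is noetherian of dimension one, Serre's splitting theorem gives
$\GA_K\simeq\ZZ[G]^{n-1}\oplus D_K$. So $\GA_K$ is free. After multiplying
one vector of a basis by a unit, the exterior product of the basis is $z$.
Now apply the first assertion.
\end{proof}

\begin{Lemma}\label{L2}
The modules $D_K$ for any two admissible pairs are related by an isomorphism
which identifies their Stickelberger vectors. In particular, Conjecture
\ref{C} is independent of $(T,S')$.
\end{Lemma}

\begin{proof}
First add a prime $v\notin S'\cup T$ to $S'$, and let $\GA_K'$ be the new
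module. Since (\ref{V}) is surjective, we have an exact sequence
$$0\longrightarrow\GA_K\longrightarrow\GA_K'\longrightarrow
\bigoplus_{w\mid v}V_w/U_{K_w}\simeq\ZZ[G]\longrightarrow0 .$$
For each $F$, the last map induces the $v$-component of the new
$\psi_{F,S(F)}$, whose other components restrict to the old ones on $\GA_F$.
The exterior product with a lift of $1\in\ZZ[G]$ is therefore an isomorphism
of the determinants which commutes with every $\delta_F$. Passing to the
union, we can compare any two sets $S'$ for the same $T$.

Next suppose that $(T,S')$ and $(T\cup\{v\},S')$ are both admissible, and
let $\GA''_K$ and $D''_K$ belong to the second pair. Put
$e_v=1-N(v)\mathcal F_v^{-1}$, which is not a zero divisor. Again by the
surjectivity of (\ref{V}),
\begin{equation}\label{Tq}
\GA_K/\GA''_K\simeq\bigoplus_{w\mid v}U_{K_w}/U^1_{K_w}\simeq\ZZ[G]/(e_v).
\end{equation}
Locally on $\operatorname{Spec}\ZZ[G]$, the determinant of the inclusion
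$\GA_K''\subset\GA_K$ generates the Fitting ideal $(e_v)$ of its cokernel.
So the inclusion identifies $D''_K$ with $e_vD_K$. The isomorphism
$z\mapsto e_vz$ from $D_K$ to $D''_K$ multiplies $\delta_F(z)$ by $e_v$, and
$\theta^{T\cup\{v\}}_{F,S}=e_v\theta^T_{F,S}$. Thus it identifies the
Stickelberger vectors.

Finally, given $T_1$ and $T_2$, Chebotarev's theorem provides an $S'$ such
that $(T_1\cup T_2,S')$ is admissible. The two steps above then connect
the given pairs.
\end{proof}

\subsection{The minus part}

Put $\Gamma=\Gal(K^{+}/k)$ and
$$R=\ZZ[G],\quad R_{+}=R/(1-c)=\ZZ[\Gamma],\quad R_{-}=R/(1+c),\quad
\overline R=R/(1-c,1+c)=\FF_2[\Gamma].$$
We write $D_{K,+}$, $D_{K,-}$ and $\overline D_K$ for the base changes of
$D_K$ to the last three rings. Thus $\overline D_K=D_{K,+}/2D_{K,+}$.
Condition (\ref{St}) depends only on the image of $z$ in $D_{K,-}$.

We use the following result. In it $T$ contains two primes of different
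residue characteristics, and $S'$ is large enough that the decomposition
groups of its primes cover $G$.

\begin{Theorem}[{\cite[Theorem 1]{DKS}}]\label{TDKS}
The $R_{-}$-module $A_K\otimes_RR_{-}$ is free. For any basis of it there
is a unit $y\in R_{-}^{\times}$ such that, in the induced bases,
$$\det\psi_{F,S(F)}=y\,\theta^T_{F,S(F)}\quad\mbox{in }\ZZ[G_F]/(1+c)$$
for all CM-fields $F$ between $k$ and $K$.
\end{Theorem}

\begin{Proposition}\label{P1}
For every admissible pair, exactly one element $z_K^{-}\in D_{K,-}$
satisfies {\rm(\ref{St})}, and it generates $D_{K,-}$. If $K\subset K'$ are
abelian CM-extensions of $k$ and the pair is admissible for both, then
$z_{K'}^{-}$ maps to $z_K^{-}$.
\end{Proposition}

\begin{proof}
The isomorphisms in the proof of Lemma \ref{L2} respect (\ref{St}) on
$D_{K,-}$ as well. So we may assume that Theorem \ref{TDKS} applies.
Dividing the exterior product of a basis by $y$, we get a generator which
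satisfies (\ref{St}).

For an odd character $\chi$ of $G$, let $F$ be the fixed field of its
kernel. Then $L_{S(F),T}(0,\chi^{-1})$ is a nonzero multiple of the
primitive value $L(0,\chi^{-1})\neq0$. If $az_K^{-}$ also satisfies
(\ref{St}), where $a\in R_{-}$, it follows that $\chi(a)=1$ for all odd
$\chi$. As $R_{-}$ is $\ZZ$-free, we get $a=1$. The last assertion follows
from this uniqueness.
\end{proof}

\section{The obstruction}\label{S3}

\subsection{A class attached to a totally real extension}

For a finite abelian group $\Gamma$, let $P(\Gamma)$ be the set of
isomorphism classes of pairs $(M,m)$, where $M$ is an invertible
$\ZZ[\Gamma]$-module and $m$ generates $M/2M$. It is a group under tensor
product, which we write additively. The class of $(M,m)$ is zero exactly
when $m$ lifts to a generator of $M$. Invertible modules over the finite
ring $\FF_2[\Gamma]$ are free, so there is an exact sequence
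\begin{equation}\label{P}
\ZZ[\Gamma]^{\times}\longrightarrow\FF_2[\Gamma]^{\times}\longrightarrow
P(\Gamma)\longrightarrow\Pic(\ZZ[\Gamma])\longrightarrow0 .
\end{equation}

Let $F/k$ be a finite abelian extension with $F$ totally real. Choose an
abelian CM-extension $K/k$ containing $F$, for instance $F(\sqrt{-1})$, and
put $M=D_K\otimes_R\ZZ[G_F]$. The element $1+c$ acts as zero on $M/2M$.
So $z_K^{-}$ has an image $m$ in $M/2M$, and this image is a generator. We
define
$$\kappa(F/k)=[(M,m)]\in P(G_F).$$

\begin{Proposition}\label{P2}
The class $\kappa(F/k)$ is independent of $K$, $T$ and $S'$.
\end{Proposition}

\begin{proof}
For fixed $K$, the isomorphisms of Lemma \ref{L2} preserve $z_K^{-}$, so
they induce isomorphisms of the pairs $(M,m)$. Let $K_1$ and $K_2$ be two
choices of $K$. Their compositum $K'$ is an abelian CM-extension of $k$.
Take a pair $(T,S')$ which is admissible for all three fields. Then
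$D_{K_i}$ is a base change of $D_{K'}$, and $z_{K_i}^{-}$ is the image of
$z_{K'}^{-}$ by Proposition \ref{P1}. Hence both $K_1$ and $K_2$ give the
same pair $(M,m)$ as $K'$.
\end{proof}

\subsection{Patching}

\begin{Theorem}\label{T1}
{\rm(1)} Conjecture \ref{C} holds for $K/k$ if and only if
$\kappa(K^{+}/k)=0$. In this case the Stickelberger generators of $D_K$ form
a principal homogeneous space under
$$\{u\in\ZZ[\Gamma]^{\times}\mid u\equiv1\bmod2\}.$$
{\rm(2)} For every integer $N\geq1$ there is a Stickelberger vector $z$ such
that the index $(D_K:Rz)$ is finite and prime to $N$.
\end{Theorem}

\begin{proof}
The ideals $(1-c)$ and $(1+c)$ of $R$ intersect in zero, so
$R=R_{+}\times_{\overline R}R_{-}$. Since $D_K$ is flat,
\begin{equation}\label{Mil}
D_K=D_{K,+}\times_{\overline D_K}D_{K,-}.
\end{equation}
Let $m\in\overline D_K$ be the image of $z_K^{-}$. By Proposition \ref{P1},
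the Stickelberger vectors are the pairs $z=(z^{+},z_K^{-})$ in which
$z^{+}\in D_{K,+}$ lifts $m$.

Every maximal ideal of $R$ contains $1-c$ or $1+c$, and $z_K^{-}$ generates
$D_{K,-}$. By Nakayama's lemma, for each prime $p$, the vector $z$ generates
$D_K\otimes\ZZ_p$ if and only if $z^{+}$ generates $D_{K,+}\otimes\ZZ_p$.
The Stickelberger generators therefore correspond to the generators of
$D_{K,+}$ which lift $m$. Together with Lemma \ref{L1} this gives (1).

For (2), choose a generator of $D_{K,+}/pD_{K,+}$ for each odd prime
$p\mid N$. By the Chinese remainder theorem, some $z^{+}$ lifts all of these
and also $m$. Then $z$ generates $D_K\otimes\ZZ_p$ for every $p\mid2N$. So
the finitely generated group $D_K/Rz$ is finite of order prime to $2N$.
\end{proof}

\begin{Corollary}\label{Cor}
If $[K^{+}:k]\in\{1,2,3,5,7\}$, then Conjecture \ref{C} holds for $K/k$. If
$[K^{+}:k]\leq3$, there are exactly two Stickelberger generators, and they
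are exchanged by $-c$.
\end{Corollary}

\begin{proof}
We show that $P(\Gamma)=0$. For $\Gamma$ of prime order $p$, the group
$\Pic(\ZZ[\Gamma])$ is the class group of $\QQ(\mu_p)$ by Rim's theorem (see
\cite[\S3]{Mi}). It vanishes for $p\leq7$. By (\ref{P}) it suffices to show
that $\ZZ[\Gamma]^{\times}$ maps onto $\FF_2[\Gamma]^{\times}$. If
$\#\Gamma\leq3$, this is clear because $\FF_2[\Gamma]^{\times}=\Gamma$.

Let $\Gamma=\langle\sigma\rangle$ have order $5$ or $7$. The group
$\FF_2[\Gamma]^{\times}$ is $\FF_{16}^{\times}$ or
$\FF_8^{\times}\times\FF_8^{\times}$ respectively. So $\Gamma$ has prime
index in it, namely $3$ or $7$. The element $u=1-\sigma+\sigma^2$ is a unit
of $\ZZ[\Gamma]$. Indeed, for a primitive sixth root of unity $\zeta$ we
have $\ZZ[\Gamma]/(u)=\ZZ[\zeta]/(\zeta^{\pm1}-1)=0$. Modulo $2$ the unit
$u$ has three nonzero coefficients, so it is not in $\Gamma$. Hence $\sigma$
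and $u$ generate $\FF_2[\Gamma]^{\times}$.

If $\#\Gamma\leq3$, then $\ZZ[\Gamma]^{\times}=\pm\Gamma$, and only $\pm1$
are congruent to $1$ modulo $2$. The unit $(-1,1)$ of
$R_{+}\times_{\overline R}R_{-}$ is $-c$.
\end{proof}

\section{Chinburg's invariant}\label{S4}

For $T=\emptyset$ and $S=S'$, the construction of \S\ref{S2} gives a Tate
sequence
$$0\longrightarrow\OO_{K,S'}^{\times}\longrightarrow\GA_K^{\emptyset}
\longrightarrow\GB_K\longrightarrow\mathfrak X_{K,S'}\longrightarrow0 .$$
Here $\GA_K^{\emptyset}$ is cohomologically trivial, and
$\mathfrak X_{K,S'}$ is the group of divisors of degree zero supported above
$S'$. By definition $\Omega(K/k)$ is the class
$[\GA_K^{\emptyset}]-[\GB_K]$ in the locally free class group of $R$, which
the determinant identifies with $\Pic(R)$. As in (\ref{Tq}), the quotient
$\GA_K^{\emptyset}/\GA_K$ is $\bigoplus_{v\in T}R/(e_v)$, whose class is
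zero. Therefore
\begin{equation}\label{Om}
\Omega(K/k)=[D_K].
\end{equation}

For $(M,m)$ as in \S\ref{S3}, the generator $m$ identifies $M/2M$ with
$\overline R$. Milnor's patching gives a homomorphism
$$\partial_K:P(\Gamma)\longrightarrow\Pic(R),\qquad
(M,m)\longmapsto M\times_{\overline R}R_{-}.$$

\begin{Theorem}\label{T2}
We have $\Omega(K/k)=\partial_K(\kappa(K^{+}/k))$. If $\langle c\rangle$ is
a direct factor of $G$, then $\partial_K$ is injective.
\end{Theorem}

\begin{proof}
Use $z_K^{-}$ to identify $D_{K,-}$ with $R_{-}$. The formula then follows
from (\ref{Mil}) and (\ref{Om}).

Suppose that $G=\langle c\rangle\times H$, and that
$M\times_{\overline R}R_{-}$ is free with generator $(x,a)$. Its projections
to $M$ and to $R_{-}$ are surjective. So $x$ generates $M$, the element $a$
is a unit of $R_{-}$, and $x\equiv\overline a\,m$ modulo $2M$. The subring
$\ZZ[H]$ of $R$ maps isomorphically to both $R_{-}$ and $R_{+}$, compatibly
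with the maps to $\overline R$. Hence there is a unit $b$ of $R_{+}$ with
$\overline b=\overline a$. The generator $b^{-1}x$ of $M$ lifts $m$, so
$[(M,m)]=0$.
\end{proof}

\begin{Corollary}
Let $F/k$ be a totally real abelian extension, and let $d\in k$ be totally
positive. The class
$\Omega(F(\sqrt{-d})/k)\in\Pic(\ZZ[G_F\times\langle c\rangle])$ is
independent of $d$.
\end{Corollary}

\begin{proof}
By Theorem \ref{T2} it is the image of $\kappa(F/k)$ under a map which
depends only on $G_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Conditions (a), (b) and (c) are equivalent by Theorem \ref{T1} and
Proposition \ref{P2}. The Galois group of $K^{+}(\sqrt{-1})/k$ is
$\Gamma\times\langle c\rangle$, so (c) and (d) are equivalent by Theorem
\ref{T2}. The last assertion is Corollary \ref{Cor}.
\end{proof}

\begin{Remark}
(1) It is stated in \cite{Ku}, after Proposition 3.5, that Conjecture
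\ref{C} conversely implies eTNC. We do not see how to justify this beyond
the minus part. As the proof of Lemma \ref{L1} shows, at even characters the
determinant identities read $0=0$ and say nothing about leading terms. By
Corollary \ref{Cor}, the full converse would give Stark's conjecture for all
totally even characters of order $3$, $5$ and $7$ of all totally real
fields. To our knowledge this is open.

(2) Suppose that $[K^{+}:k]=3$. Corollary \ref{Cor} singles out a generator
of $D_{K,+}$ up to sign, using only the values at $s=0$ of odd
$L$-functions. If eTNC holds for $K/k$, then by \cite[Proposition 3.5]{Ku}
this is the generator given by the zeta element. We have not proved that its
regulator is the expected leading term.
\end{Remark}

\end{document}
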